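\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\title{The dimension of the boundary of two-sided extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

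\begin{document}

\begin{abstract}
A Jordan curve that bounds an $H^1$-extension domain has Hausdorff dimension less than two. We determine what remains of this fact in $\R^n$ when both sides of the boundary are extension domains. If the boundary is a topological sphere, then its dimension is less than $n$ for $n=3$, but can equal $n$ for every $n\ge4$. Without a topological hypothesis it can equal $n$ already for $n=3$. For every $n\geq3$, it is less than $n$ if the essential norm of the Neumann-Poincar\'e operator is less than $1/(2\sqrt n)$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Sobolev extension domains; fractal boundaries; Hausdorff dimension; porosity; Neumann-Poincar\'e operator.

\noindent\textbf{2020 MSC:} 46E35; 28A78; 31B10; 35B27.

\tableofcontents

\section{Introduction}

This article decides when the common boundary of two complementary Sobolev extension domains in $\R^n$ can have Hausdorff dimension $n$. We consider bounded domains $\Omega$ such that both $\Omega$ and its exterior are $H^1$-extension domains. For these domains the interior and exterior trace norms are comparable. This comparison is the basis of Poincar\'e's variational approach to layer potentials \cite{KPS}.

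In the plane the answer is classical. A Jordan domain is an $H^1$-extension domain if and only if it is a quasidisk \cite{GLV,Jones}. By the theorem of Gehring and V\"ais\"al\"a \cite{GV}, its boundary then has dimension less than two. See \cite{Smirnov} for a quantitative version, and \cite{LRT} for dimension bounds for simply connected planar $W^{1,p}$-extension domains.

Less is known for $n\ge3$. Uniform domains are extension domains \cite{Jones}, and their boundaries have dimension less than $n$, see for instance \cite{KR}. But extension domains need not be uniform. Their boundaries have Lebesgue measure zero \cite{HKT}, and Garc\'ia-Bravo, Rajala and Takanen \cite{GRT} constructed an extension domain in $\R^3$ that is homeomorphic to a ball and has a boundary of dimension three. That result concerns one side of the boundary only. It leaves open whether the Gehring-V\"ais\"al\"a theorem holds in space when both sides are extension domains, as they automatically are for a quasidisk. We have not seen this question stated as a conjecture, and to our knowledge it has not been answered for any $n\ge3$.

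The answer depends on the dimension and on the topology. For $n=3$ the boundary is porous, and hence of dimension less than three, whenever one of the two sides has a finite first Betti number (Theorem~\ref{T:three}). This covers all closed surfaces. Neither the topological hypothesis nor the two-sidedness can be dropped. For $n\ge4$ the conclusion fails even for topological spheres, and even if both sides are $W^{1,p}$-extension domains for all $1\le p<\infty$ (Theorem~\ref{T:examples}). For every $n\geq 3$, a bound on the Neumann-Poincar\'e operator can replace the topological hypothesis (Theorem~\ref{T:NP}).

If the boundary is not porous, then a blow-up produces a fine mixture of two phases, each of which conducts. In $\R^3$, a current in one phase creates a magnetic field that is curl free in the other. We show that this field cannot have a potential there, so the phases are linked. In $\R^4$ there is enough room to avoid the linking.

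We use several known tools. The measure free description of the Neumann-Poincar\'e operator by an orthogonal decomposition of the energy space is taken from \cite{CHRT}; for regular boundaries see \cite{KPS}. Convergence along varying domains and the gluing of local extensions from connected periodic sets are standard in homogenization \cite{ACDP,JKO}. The trace identity behind the constant $1/(2\sqrt n)$ is the one that governs composites of weak contrast \cite{BrownW,Tartar}. We do not know whether this constant is optimal, and our positive results are for the exponent $p=2$ only.

In Section~\ref{S:blowup} we fix the setting and study blow-ups of non-porous boundaries. Section~\ref{S:three} treats the three-dimensional case, and Section~\ref{S:NP} the Neumann-Poincar\'e operator. The examples are constructed in Section~\ref{S:examples}, which ends with the classification for spheres. Appendix~\ref{S:app} contains a standard counting argument.

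\section{Two-sided extension domains and blow-ups}\label{S:blowup}

\subsection{Extension domains and porosity}

Unless stated otherwise, $n\ge3$. A domain $D\subset\R^n$ is a \emph{$W^{1,p}$-extension domain} if there is a bounded linear extension operator $W^{1,p}(D)\to W^{1,p}(\R^n)$. We write $H^1=W^{1,2}$ and $\Omega^e:=\R^n\setminus\overline\Omega$. We call a bounded domain $\Omega$ a \emph{two-sided extension domain} if $\Omega^e$ is connected, $\partial\Omega=\partial\Omega^e$, and both $\Omega$ and $\Omega^e$ are $H^1$-extension domains. We then write $\Gamma:=\partial\Omega$, and $C_0$ denotes a bound for the norms of the two extension operators.

The following is the measure density theorem of \cite{HKT}.

\begin{proposition}\label{P:density}
Let $D$ be an $H^1$-extension domain. There is $c>0$ such that $|D\cap B(x,r)|\ge cr^n$ for all $x\in\overline D$ and $0<r\le1$. In particular, $|\partial D|=0$.
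\end{proposition}

We call $\Gamma$ \emph{porous} if there are $\varepsilon,r_0>0$ such that every ball of radius $r\le r_0$ contains a ball of radius $\varepsilon r$ that does not meet $\Gamma$. The next lemma is standard; a proof is given in Appendix~\ref{S:app}.

\begin{lemma}\label{L:porous}
If $\Gamma$ is compact and porous, then its upper Minkowski dimension, and hence its Hausdorff dimension, is less than $n$.
\end{lemma}

\subsection{Blow-ups of non-porous boundaries}\label{SS:blowup}

For the rest of this section, let $\Omega$ be a two-sided extension domain whose boundary is \emph{not} porous, and let $B$ be the open unit ball. There are balls $B(x_j,r_j)$ with $r_j\to0$ such that $\Gamma_j:=(\Gamma-x_j)/r_j$ meets every ball of radius $1/j$ contained in $B$. Let $D$ stand for $\Omega$ or $\Omega^e$, and put $D_j:=(D-x_j)/r_j$. We write $\chi_j$ for the indicator function of $\Omega_j$. After passing to a subsequence, $\chi_j\to\theta$ weakly$^*$ in $L^\infty(B)$. Since $|\Gamma|=0$, the indicator functions of $\Omega_j^e$ tend to $1-\theta$.

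\begin{lemma}\label{L:mix}
There is $c_1>0$ such that $c_1\le\theta\le1-c_1$ a.e.\ in $B$. Moreover, every $f\in H^1(D_j)$ has an extension $\tilde f\in H^1(\R^n)$ with
\begin{equation}\label{E:scaled}
\|\nabla\tilde f\|^2_{L^2(\R^n)}\le C_0^2\big(\|\nabla f\|_{L^2(D_j)}^2+r_j^2\|f\|^2_{L^2(D_j)}\big).
\end{equation}
\end{lemma}

\begin{proof}
For large $j$, a given ball $B(y,\rho)\subset B$ contains a ball of radius $\rho/2$ centered on $\Gamma_j$. Proposition~\ref{P:density} gives $|D_j\cap B(y,\rho)|\ge c(\rho/2)^n$ for both choices of $D$. The first claim follows by Lebesgue's differentiation theorem. The second follows by scaling.
\end{proof}

By Sobolev's inequality, a bound for the right-hand side of \eqref{E:scaled} also bounds $\tilde f$ in $H^1(B)$.

\subsection{Limits of gradients}

Let $w_j$ be functions on $D_j\cap B$ and let $w\in L^2_{\rm loc}(B)$. We say that $w_j\to w$ \emph{along $D_j$} if
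\[
\|w_j-w\|_{L^2(D_j\cap B')}\to0\quad\text{for every ball } B'\subset\subset B.
\]
By Lemma~\ref{L:mix} such a limit is unique. If $\Phi$ is Lipschitz, then also $\Phi(w_j)\to\Phi(w)$ along $D_j$.

\begin{lemma}\label{L:limits}
Let $w_j\in H^1(D_j\cap B)$ be real valued, with bounded norms.
\begin{enumerate}[(i)]
\item A subsequence converges along $D_j$ to some $w\in H^1_{\rm loc}(B)$.
\item If $w_j\to w$ along $D_j$, then for all real $\eta\in C_c^\infty(B)$,
\begin{equation}\label{E:lsc}
\int_B\eta^2|\nabla w|^2\dx\le C_0^2\liminf_j\int_{D_j\cap B}\eta^2|\nabla w_j|^2\dx.
\end{equation}
\item If $w_j\to w$ and $\nabla w_j\to G$ along $D_j$, then $\nabla w=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(B)$ the functions $\eta w_j$, continued by zero, are bounded in $H^1(D_j)$. Their extensions are bounded in $H^1(B)$, so a subsequence converges in $L^2(B)$ to an element of $H^1(B)$. Taking $\eta=1$ on larger and larger balls, we obtain (i) from a diagonal argument and the uniqueness of limits.

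To see (ii), fix $\lambda>0$ and put $f_j:=\eta e^{i\lambda w_j}$. Then $f_j\to\eta e^{i\lambda w}$ along $D_j$. By uniqueness, every weak limit point of the extensions $\tilde f_j$ in $H^1(B)$ equals $\eta e^{i\lambda w}$. Since $r_j\to0$, estimate \eqref{E:scaled} gives
\[
\int_B\big(|\nabla\eta|^2+\lambda^2\eta^2|\nabla w|^2\big)\dx
\le C_0^2\liminf_j\int_{D_j\cap B}\big(|\nabla\eta|^2+\lambda^2\eta^2|\nabla w_j|^2\big)\dx.
\]
We divide by $\lambda^2$ and let $\lambda\to\infty$.

For (iii) we apply \eqref{E:lsc} to $w_j-\xi\cdot x$ with $\xi\in\mathbb Q^n$. This yields
\[
\int_B\eta^2|\nabla w-\xi|^2\dx\le C_0^2\int_B\eta^2|G-\xi|^2\dx
\]
for all $\eta$. Hence, for almost every $x$, we have $|\nabla w(x)-\xi|\le C_0|G(x)-\xi|$ for all $\xi\in\mathbb Q^n$. Letting $\xi\to G(x)$ proves the claim.
\end{proof}

The sets $D_j\cap B$ need not be connected, so a bound on $\nabla u_j$ does not control $u_j$. The next statement requires no such control.

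\begin{corollary}\label{C:closed}
Let $F\in L^2(B,\R^n)$, and let $u_j$ be smooth real functions on $D_j\cap B$ with $\|\nabla u_j-F\|_{L^2(D_j\cap B)}\to0$. Then $\partial_iF_k=\partial_kF_i$ in $B$ for all $i,k$, in the sense of distributions.
\end{corollary}

\begin{proof}
The functions $a_j:=\cos u_j$ and $b_j:=\sin u_j$ are bounded in $H^1(D_j\cap B)$. Passing to a subsequence, they converge along $D_j$ to some $a,b\in H^1_{\rm loc}(B)$. By the uniqueness of limits, $|a|,|b|\le1$ and $a^2+b^2=1$. We have
\[
\nabla b_j-aF=a_j(\nabla u_j-F)+(a_j-a)F.
\]
The functions $(a_j-a)\mathbf 1_{D_j}$ are bounded and tend to zero in measure on $B$, so $\nabla b_j\to aF$ along $D_j$. Lemma~\ref{L:limits}~(iii) gives $\nabla b=aF$, and similarly $\nabla a=-bF$. Thus $F=a\nabla b-b\nabla a$. As $a$ and $b$ are bounded and locally in $H^1$, it follows that
\[
\partial_iF_k-\partial_kF_i=2(\partial_ia\,\partial_kb-\partial_ka\,\partial_ib)=0.\qedhere
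\]
\end{proof}

\section{Boundaries in three dimensions}\label{S:three}

We write $b_1(D)$ for the dimension of the space of smooth closed $1$-forms on $D$ modulo exact ones. By de Rham's theorem this is the first Betti number of $D$.

\begin{theorem}\label{T:three}
Let $\Omega\subset\R^3$ be a two-sided extension domain such that $b_1(\Omega)$ or $b_1(\Omega^e)$ is finite. Then $\partial\Omega$ is porous. In particular, its Hausdorff dimension is less than three.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is not porous, and use the notation of Subsection~\ref{SS:blowup}. Let $D$ be a side with $b:=b_1(D)<\infty$, and let $D'$ be the other side. Let $\mathcal F$ be the real span of the vector fields $x_1^ke_2$, $k=1,\dots,b+1$, with the norm of $L^2(B,\R^3)$. The operator $\curl$ is injective on $\mathcal F$.

For $F\in\mathcal F$, let $\mathcal J_jF$ be the orthogonal projection of $F$ in $L^2(D'_j\cap B,\R^3)$ onto the orthogonal complement of $\{\nabla v:v\in C^\infty(\R^3)\}$. We continue it by zero to $\R^3$. Then $\operatorname{div}\mathcal J_jF=0$ in $\R^3$, and $\mathcal J_jF=0$ in $D_j$. For $J\in L^2(B,\R^3)$, continued by zero, put
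\[
\mathcal HJ:=\curl\Big(\frac1{4\pi|x|}*J\Big).
\]
The operator $\mathcal H$ is compact on $L^2(B,\R^3)$, and $\curl\mathcal HJ=J$ whenever $\operatorname{div}J=0$ in $\R^3$.

The field $\mathcal H\mathcal J_jF$ is therefore smooth and curl free in $D_j$. Its cohomology class depends linearly on $F$, and $\dim\mathcal F>b=b_1(D_j)$. So there are $F_j\in\mathcal F$ of norm one and $u_j\in C^\infty(D_j)$ such that
\[
\mathcal HJ_j=\nabla u_j\quad\text{in }D_j,\qquad\text{where }J_j:=\mathcal J_jF_j.
\]
Passing to a subsequence, $F_j\to F\ne0$ in $\mathcal F$ and $J_j\to J$ weakly in $L^2(B,\R^3)$. Then $\operatorname{div}J=0$ in $\R^3$, and $\mathcal HJ_j\to\mathcal HJ$ strongly in $L^2(B,\R^3)$. Corollary~\ref{C:closed}, applied to $D$, shows that $J=\curl\mathcal HJ=0$ in $B$. Consequently
\[
\|J_j\|_{L^2}^2=\int_BJ_j\cdot F_j\dx\longrightarrow\int_BJ\cdot F\dx=0.
\]

By construction, $F_j-J_j$ lies in the closure of the smooth gradients in $L^2(D'_j\cap B,\R^3)$. Hence there are $v_j\in C^\infty(\R^3)$ with $\|\nabla v_j-F\|_{L^2(D_j'\cap B)}\to0$. Corollary~\ref{C:closed}, now applied to $D'$, gives $\curl F=0$. This contradicts $F\ne0$. The last claim follows from Lemma~\ref{L:porous}.
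\end{proof}

\begin{corollary}\label{C:surface}
If the boundary of a two-sided extension domain in $\R^3$ is homeomorphic to a closed surface, then it is porous and has Hausdorff dimension less than three.
\end{corollary}

\begin{proof}
By Alexander duality \cite[Theorem 3.44]{Hatcher}, the group $H_1(\mathbb S^3\setminus\Gamma)$ is isomorphic to $H^1(\Gamma)$, which is finitely generated. Since $\Omega$ is a component of $\mathbb S^3\setminus\Gamma$, we have $b_1(\Omega)<\infty$.
\end{proof}

\section{Neumann-Poincar\'e operators and porosity}\label{S:NP}

Let $\Omega\subset\R^n$ be a two-sided extension domain. Let $\cG$, $\cG_i$ and $\cG_e$ be the closures in $L^2(\R^n,\mathbb C^n)$ of the gradients of test functions supported in $\R^n$, $\Omega$ and $\Omega^e$, respectively. As in \cite[Section 4.2]{CHRT}, we use the orthogonal decomposition
\begin{equation}\label{E:decomp}
\cG=\cG_i\oplus\cG_e\oplus\cS.
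\end{equation}
The space $\cS$ defined by \eqref{E:decomp} consists of the gradients of the finite energy functions that are harmonic off $\Gamma$, that is, of the single layer potentials.

Let $\Pi$ be the orthogonal projection onto $\cG$; it is the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. The self-adjoint operator
\[
\cK g:=\Pi\big((\mathbf 1_\Omega-\tfrac12)g\big),\qquad g\in\cG,
\]
equals $\frac12$ on $\cG_i$ and $-\frac12$ on $\cG_e$. Hence it leaves $\cS$ invariant, and for $\nabla u\in\cS$ we have
\[
\langle\cK\nabla u,\nabla u\rangle=\frac12\Big(\int_\Omega|\nabla u|^2\dx-\int_{\Omega^e}|\nabla u|^2\dx\Big).
\]
This is Poincar\'e's quadratic form. By the jump relations, $\cK|_\cS$ is the Neumann-Poincar\'e operator, written in terms of potentials instead of densities; see \cite{KPS} and \cite[Section 6.1]{CHRT}. We denote the essential norm of $\cK|_{\cS}$ by $\kappa(\Omega)$. It is zero for smooth domains.

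\begin{theorem}\label{T:NP}
Let $\Omega\subset\R^n$ be a two-sided extension domain with $\kappa(\Omega)<1/(2\sqrt n)$. Then $\partial\Omega$ is porous. In particular, its Hausdorff dimension is less than $n$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is not porous, and use the notation of Subsection~\ref{SS:blowup}. We write $\kappa=\kappa(\Omega)$, and $\|\cdot\|$ for the norm of $L^2(\R^n)$. We first show that
\begin{equation}\label{E:NPbound}
\limsup_j\big\|\Pi\big((\chi_j-\tfrac12)\nabla\varphi\big)\big\|\le\kappa\|\nabla\varphi\|,\qquad\varphi\in C_c^\infty(B,\mathbb C).
\end{equation}

Write $\nabla\varphi=\nabla w_j^i+\nabla w_j^e+s_j$ according to \eqref{E:decomp} for $\Omega_j$. Here $w_j^i$ and $w_j^e$ are bounded in $L^{2n/(n-2)}(\R^n)$ and vanish a.e.\ on $\Omega_j^e$ and $\Omega_j$, respectively. The sequence $w_j^i$ is precompact in $L^2(B)$. Each limit point $w$ satisfies $(1-\theta)w=0$, so $w=0$ by Lemma~\ref{L:mix}. Therefore
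\[
\|\nabla w_j^i\|^2=-\int_B\Delta\varphi\,\overline{w_j^i}\dx\to0,
\]
and in the same way $\|\nabla w_j^e\|\to0$.

Undoing the blow-up is a unitary operation on vector fields. It turns $\nabla\varphi$ into a bounded sequence supported in the shrinking balls $B(x_j,r_j)$, and this sequence is weakly null. Its projections onto $\cS$, which correspond to the $s_j$, are weakly null as well. Now \eqref{E:NPbound} follows from the definition of the essential norm.

Fix a real nonzero $\eta\in C_c^\infty(B)$. For $1\le k\le n$ and $\lambda>0$ we apply \eqref{E:NPbound} to $\varphi=\eta e^{i\lambda x_k}/(i\lambda)$. Its gradient differs from $\eta e^{i\lambda x_k}e_k$ by $O(1/\lambda)$ in $L^2$. Write
\[
(\chi_j-\tfrac12)\eta=f_j+f,\qquad f_j:=(\chi_j-\theta)\eta,\qquad f:=(\theta-\tfrac12)\eta.
\]
Then $f_j\to0$ weakly, and $\|f_j\|^2\to\int\theta(1-\theta)\eta^2\dx$ because $\chi_j^2=\chi_j$. Put $m_k(\xi):=\xi_k^2/|\xi|^2$. With the unitary Fourier transform,
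\[
\big\|\Pi\big((f_j+f)e^{i\lambda x_k}e_k\big)\big\|^2=\int m_k(\xi+\lambda e_k)\,|\hat f_j+\hat f|^2\,{\rm d}\xi.
\]

We let $j\to\infty$ with $\lambda$ fixed. The cross term tends to zero. The $\hat f_j$ are uniformly bounded and tend to zero pointwise, and $m_k(\xi+\lambda e_k)-m_k(\xi)\to0$ as $|\xi|\to\infty$. So in the term with $|\hat f_j|^2$ we may replace $m_k(\xi+\lambda e_k)$ by $m_k(\xi)$. Summing over $k$ and using $\sum_km_k=1$, we obtain
\[
\int\theta(1-\theta)\eta^2\dx+\sum_{k=1}^n\int m_k(\xi+\lambda e_k)|\hat f|^2\,{\rm d}\xi\le n\big(\kappa\|\eta\|+O(1/\lambda)\big)^2.
\]
As $\lambda\to\infty$ we have $m_k(\xi+\lambda e_k)\to1$, and dominated convergence gives
\[
\int\Big(\theta(1-\theta)+n\big(\theta-\tfrac12\big)^2\Big)\eta^2\dx\le n\kappa^2\|\eta\|^2.
\]
The bracket equals $\frac14+(n-1)(\theta-\frac12)^2\geq\frac14$. Thus $\kappa^2\ge1/(4n)$, contrary to the hypothesis.
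\end{proof}

\section{Boundaries of full dimension}\label{S:examples}

This section is devoted to the following result.

\begin{theorem}\label{T:examples}
In each of the following cases there is a bounded domain $\Omega\subset\R^n$ with the stated properties, such that $\Omega^e$ is connected and $\partial\Omega=\partial\Omega^e$ has Hausdorff dimension $n$.
\begin{enumerate}[(i)]
\item $n\ge3$, and both $\Omega$ and $\Omega^e$ are $W^{1,p}$-extension domains for all $1\le p<\infty$.
\item $n\ge4$, both $\Omega$ and $\Omega^e$ are $W^{1,p}$-extension domains for all $1\le p<\infty$, and $\partial\Omega$ is homeomorphic to $\mathbb S^{n-1}$.
\item $n=3$, $\Omega$ is a $W^{1,p}$-extension domain for all $1\le p<\infty$, and $\partial\Omega$ is homeomorphic to $\mathbb S^2$.
\end{enumerate}
\end{theorem}

We fix $1\le p<\infty$; the domains will not depend on $p$. We write $L^{1,p}(G)$ for the space of locally integrable functions on $G$ with gradient in $L^p(G)$. Constants $C$ depend only on $n$ and $p$, unless indicated. Two standard facts are used repeatedly.
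\begin{enumerate}
\item[(E)] Bounded Lipschitz domains and their connected exteriors are $W^{1,p}$-extension domains \cite[Chapter VI]{Stein}. Subtracting the mean, one obtains for a bounded Lipschitz domain $G$ a linear extension $u\mapsto U\in L^{1,p}(\R^n)$ with $\|\nabla U\|_{L^p(\R^n)}\le C_G\|\nabla u\|_{L^p(G)}$. The constant $C_G$ is invariant under similarities.
\item[(P)] If $S$ is a box and $w\in W^{1,p}(S)$ vanishes on a subset of measure at least $c(\diam S)^n$, then $\|w\|_{L^p(S)}\le C_c\diam(S)\|\nabla w\|_{L^p(S)}$.
\end{enumerate}

\subsection{Rods and walls}

For $a\in\Z^n$ let $V_a:=a+[-1,0]^n$. For $\cA\subset\Z^n$ let $V(\cA)$ be the interior of $\bigcup_{a\in\cA}V_a$. Given an integer $N\ge1$, put
\[
\cL:=\{a\in\Z^n:a_n\le0\},\qquad\cC:=\{0,1,\dots,2N\}^n.
\]
The \emph{rod pattern} and the \emph{wall pattern} are given by
\begin{align*}
\cB&:=\cL\cup\{a\in\cC:\text{at most one of }a_1,\dots,a_n\text{ is odd}\},\\
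\cB&:=\cL\cup\{a\in\cC:\text{at most one of }a_1,\dots,a_{n-1}\text{ is odd}\},
\end{align*}
respectively. In both cases we put $P^-:=V(\cB)$ and $P^+:=V(\Z^n\setminus\cB)$. Outside $[-1,2N]^n$ these sets agree with the lower and the upper half-space. Both patterns have the property
\begin{equation}\label{E:stable}
a\in\cB\ \text{ and }\ a_i\text{ odd}\quad\Longrightarrow\quad a\pm e_i\in\cB.
\end{equation}
Equivalently, if $a\notin\cB$ and $a_i$ is even, then $a\pm e_i\notin\cB$.

Property \eqref{E:stable} implies that $P^\pm$ have Lipschitz boundaries. Indeed, near a point of $\Z^n$ we may reflect the coordinates so that, in each direction, the cubes with even index lie on the negative side. Then $P^-$ is locally a union of orthants that is stable under decreasing any coordinate. Such a set is empty, is the whole neighbourhood, or lies below a Lipschitz graph in the direction $(1,\dots,1)$.

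Both sets are connected. From a point of $\cB$ one makes all coordinates even and then moves down to $\cL$. From a point outside $\cB$ one makes all coordinates odd and then moves up.

\begin{lemma}\label{L:pattern}
Let $P=P^-$ for either pattern, or $P=P^+$ for the rod pattern, or $P=P^+$ for the wall pattern with $n\ge4$. There is a linear extension operator $L^{1,p}(P)\to L^{1,p}(\R^n)$, $u\mapsto U$, such that
\[
\|\nabla U\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(P)},
\]
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
If $P=P^-$, put $\cA:=\cB$ and $\cY:=\cL\cup\cC$, and call a coordinate \emph{free} if it is odd. If $P=P^+$, put $\cA:=\Z^n\setminus\cB$ and $\cY:=\Z^n\setminus\cL$, and call a coordinate free if it is even. A \emph{node} is a point of $\cY$ without free coordinates. We have $P=V(\cA)$ and $\cA\subset\cY$, and the following hold:
\begin{enumerate}[(a)]
\item both $\cA$ and $\cY$ are stable under changing a free coordinate by $\pm1$;
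\item $\cA$ contains every point of $\cY$ with at most one free coordinate.
\end{enumerate}
Only (b) for $P^+$ needs comment. Such a point has $a_n\ge1$ and at least $n-1\ge2$ odd coordinates, so it is not in the rod pattern. At least $n-2$ of its first $n-1$ coordinates are odd, so for $n\ge4$ it is not in the wall pattern either.

For a node $v$ let $I_v:=\{a\in\Z^n:|a-v|_\infty\le2\}$ and $S_v:=V(I_v)$. The set $\cA\cap I_v$ also has property (a), so $P\cap S_v$ has a Lipschitz boundary by the argument above.

The set $P\cap S_v$ is connected. Indeed, by (a) each point of $\cA\cap I_v$ can be joined to a node by unit steps within $\cA\cap I_v$. The set $\cY\cap I_v$ is a box whose corners are nodes, or the union of two such boxes with a common node. By (b), any two of its nodes can be joined within $\cA\cap I_v$.

Up to translation there are only finitely many sets $P\cap S_v$, whatever the value of $N$. By (E) there are extensions $U_v\in W^{1,p}(S_v)$ of $u|_{P\cap S_v}$ with
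\begin{equation}\label{E:local}
\|\nabla U_v\|_{L^p(S_v)}\le C\|\nabla u\|_{L^p(P\cap S_v)}.
\end{equation}
Let $\psi$ be the continuous function on $\R$ that equals $1$ on $[-1,0]$, vanishes outside $(-2,1)$ and is affine on the two remaining intervals. Put
\[
\psi_v(x):=\prod_{i=1}^n\psi(x_i-v_i),\qquad U':=\sum_{v\text{ node}}\psi_vU_v\quad\text{on }V(\cY).
\]
Let $a\in\cY$. Only the nodes with $|v-a|_\infty\le1$ contribute on $V_a$, and by (a) their weights $\psi_v$ sum to one there. In particular, $U'=u$ on $P$.

Fix one such node $v_0$. On $V_a$ we have $U'=U_{v_0}+\sum_v\psi_v(U_v-U_{v_0})$. For each contributing $v$, the box $S_v\cap S_{v_0}$ contains the interiors of $V_a$ and $V_{v_0}$. The function $U_v-U_{v_0}$ vanishes on $V_{v_0}$, because $v_0\in\cA$. Hence (P) gives
\[
\|\nabla U'\|_{L^p(V_a)}\le C\sum_{|v-a|_\infty\le1}\|\nabla U_v\|_{L^p(S_v)}.
\]
By \eqref{E:local} and the bounded overlap of the $S_v$, we obtain $\|\nabla U'\|_{L^p(V(\cY))}\le C\|\nabla u\|_{L^p(P)}$.

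It remains to extend $U'$. For $P^+$ the set $V(\cY)$ is the upper half-space, and we reflect. For $P^-$ it is the image of the fixed set
\[
Y:=\{x_n<0\}\cup\big((0,1)^{n-1}\times[0,1)\big)
\]
under an affine map with distortion at most $3/2$. Given a function in $L^{1,p}(Y)$, let $U_1$ be its extension from $Y\cap(-3,3)^n$ provided by (E), and let $U_2$ be the even reflection of its restriction to $\{x_n<0\}$. Choose $\eta\in C_c^\infty((-3,3)^n)$ with $\eta=1$ on $[-2,2]^n$. Since $U_1=U_2$ on the lower half of $(-3,3)^n$, fact (P) shows that $\eta U_1+(1-\eta)U_2$ is an extension with the required bound.
\end{proof}

\subsection{The construction}

Fix one of the two patterns. For an open cube $Q$, let $tQ$ be the concentric cube with $t$ times the side length. The \emph{model cube} for the parameter $N$ is $(-16N,16N)^n$. Consider the $N^n$ points
\[
a=(2i_1+1,2i_2,\dots,2i_n),\qquad 0\le i_1,\dots,i_{n-1}\le N-1,\quad 1\le i_n\le N.
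\]
For each of them, $a\in\cB$ and $a+e_2\notin\cB$. The open, axis-parallel cube $Q'$ of side $1/4$ centered at the midpoint of the common face of $V_a$ and $V_{a+e_2}$ is called a \emph{child} of the model cube. The cubes $2Q'$ have disjoint closures, and $P^-\cap2Q'$ is one half of $2Q'$. These closures and the set $[-1,2N]^n$ lie in $(-4N,4N)^n$.

Start with $\Omega_0:=(-4,4)^{n-1}\times(-4,0)$ and $\cQ_0:=\{Q_0\}$, where $Q_0:=(-1,1)^n$. Suppose that $\Omega_k$ and a family $\cQ_k$ of cubes of side $\ell_k$ have been defined, and that $\Omega_k\cap2Q$ is one half of $2Q$ for each $Q\in\cQ_k$. Map the model cube with $N=k+1$ onto each $Q\in\cQ_k$ by a similarity that takes its lower half to $\Omega_k\cap Q$. Inside $Q$, replace $\Omega_k$ by the image of $P^-$. This gives $\Omega_{k+1}$, which differs from $\Omega_k$ only within the cubes $\frac14Q$. The images of the children form $\cQ_{k+1}$. Thus
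\begin{equation}\label{E:count}
\ell_k=\frac{2}{128^k\,k!},\qquad\#\cQ_k=(k!)^n.
\end{equation}
We write $\hat Q$ for the parent of $Q$. It is convenient to put $\cQ_{-1}:=\{\R^n\}$ and to regard $\R^n$ as the parent of $Q_0$.

Define the compact set $F$, the \emph{zones} $Z_Q$ and, for $Q\neq\R^n$, the \emph{collars} $A_Q$ by
\[
F:=\bigcap_{k\ge0}\bigcup_{Q\in\cQ_k}\overline Q,\qquad
Z_Q:=Q\setminus\bigcup_{Q'\text{ child of }Q}\tfrac12\overline{Q'},\qquad
A_Q:=Q\setminus\tfrac12\overline Q.
\]
The zones are open and cover $\R^n\setminus F$. No point lies in more than two of them, and $Z_Q\cap Z_{\hat Q}=A_Q$. For $Q\in\cQ_k$, the set $\Omega_m\cap Z_Q$ does not depend on $m\ge k+1$. We put
\[
\Omega^-:=\bigcup_{k\ge-1}\bigcup_{Q\in\cQ_k}(\Omega_{k+1}\cap Z_Q),\qquad
\Omega^+:=\bigcup_{k\ge-1}\bigcup_{Q\in\cQ_k}(\Omega_{k+1}^e\cap Z_Q).
\]
Each set $\Omega^\pm\cap A_Q$ is one half of the collar. It is therefore similar to a fixed bounded Lipschitz domain.

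\begin{lemma}\label{L:dimension}
The set $\Omega:=\Omega^-$ is a bounded domain, $\Omega^e=\Omega^+$ is connected, and $\Gamma:=\partial\Omega=\partial\Omega^e$ has Hausdorff dimension $n$.
\end{lemma}

\begin{proof}
The sets $\Omega^\pm$ are open and disjoint. Each $\Omega^\pm\cap Z_Q$ is connected, because the phases of the pattern and the half collars of the children are. It meets $\Omega^\pm\cap Z_{\hat Q}$ in a half collar. So $\Omega^\pm$ are connected.

Let $x\notin\Omega^-\cup\Omega^+$. If $x\notin F$, then near $x$ the two sets are the two sides of a Lipschitz graph through $x$. If $x\in F$, then every neighbourhood of $x$ contains a collar. In both cases $x$ is a boundary point of both sets. This identifies $\Omega^e$ and $\Gamma$, and shows that $F\subset\Gamma$.

Let $\mu$ be the probability measure on $F$ that gives equal mass to all cubes of $\cQ_k$, for every $k$. A ball of radius $r\in[\ell_k,\ell_{k-1})$ meets at most $C(r/\ell_k)^n$ cubes of $\cQ_k$. By \eqref{E:count}, its mass is at most $C\,128^{nk}r^n$. Since $r<2/(k-1)!$, this is at most $C_\varepsilon r^{n-\varepsilon}$ for every $\varepsilon>0$. The mass distribution principle \cite[Chapter 4]{Falconer} gives $\dim_HF=n$.
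\end{proof}

\subsection{The extension operator}

The extension constants do not accumulate over the generations, because the extension in each zone uses only the data in that zone and in the zone of its parent.

\begin{proposition}\label{P:extension}
Let $D=\Omega^\pm$, where the pattern and the sign are such that Lemma~\ref{L:pattern} applies to $P^\pm$. Then $D$ is a $W^{1,p}$-extension domain.
\end{proposition}

\begin{proof}
Let $u\in W^{1,p}(D)$. We claim that for each $Q\in\cQ_k$, $k\ge0$, there is $U_Q\in W^{1,p}(Q)$, depending linearly on $u$, such that
\begin{equation}\label{E:zone}
U_Q=u\ \text{ on }D\cap Z_Q,\qquad e_Q:=\|\nabla U_Q\|^p_{L^p(Q)}\le C\|\nabla u\|^p_{L^p(D\cap Z_Q)}.
\end{equation}
The estimate is invariant under similarities, so we may identify $Q$ with the model cube. Then $D\cap Z_Q=P^\pm\cap Z_Q$. We use the extension (E) of $u|_{D\cap A_Q}$ to define a function on $P^\pm\setminus Q$. For each child $Q'$, we use the extension (E) of $u|_{D\cap A_{Q'}}$ to define it on $P^\pm\cap\frac12\overline{Q'}$. On $D\cap Z_Q$ we keep $u$. The result is an element of $L^{1,p}(P^\pm)$ whose gradient is bounded by $C\|\nabla u\|_{L^p(D\cap Z_Q)}$. Lemma~\ref{L:pattern} now gives \eqref{E:zone}.

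For $Q=\R^n$, the set $D\cap Z_Q$ is a bounded Lipschitz domain or the exterior of one. We let $U_Q\in W^{1,p}(\R^n)$ be the extension (E) of $u$ from this set, and put $e_Q:=\|U_Q\|_{W^{1,p}(\R^n)}^p$. Since the zones overlap at most twice,
\begin{equation}\label{E:sum}
\sum_{k\ge-1}\sum_{Q\in\cQ_k}e_Q\le C\|u\|_{W^{1,p}(D)}^p.
\end{equation}

For $Q\in\cQ_k$, $k\ge0$, choose $\eta_Q\in C_c^\infty(Q)$ with $0\le\eta_Q\le1$, $\eta_Q=1$ on $\frac12\overline Q$ and $|\nabla\eta_Q|\le C/\ell_k$. Put
\[
W_Q:=U_{\hat Q}+\eta_Q(U_Q-U_{\hat Q})\quad\text{on }Q.
\]
Both $U_Q$ and $U_{\hat Q}$ equal $u$ on the half collar $D\cap A_Q$. Hence $W_Q=u$ on $D\cap Z_Q$, and (P) gives
\begin{equation}\label{E:glue}
\|\nabla W_Q\|_{L^p(Q)}^p\le C\big(e_Q+\|\nabla U_{\hat Q}\|_{L^p(Q)}^p\big).
\end{equation}

Define functions in $W^{1,p}(\R^n)$ by
\[
U^0:=U_{\R^n},\qquad U^{k+1}:=U^k+\sum_{Q\in\cQ_k}\eta_Q(U_Q-U_{\hat Q}).
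\]
By induction, $U^m=U_{\hat Q}$ on each $Q\in\cQ_m$. For $Q\in\cQ_k$ with $0\le k<m$, we have $U^m=W_Q$ on the part of $Q$ outside its children. Moreover, for $m>k$ the difference $U^m-U^k$ vanishes outside the cubes of $\cQ_k$. Since the children of a cube are disjoint, \eqref{E:glue} yields
\[
\|\nabla(U^m-U^k)\|_{L^p(\R^n)}^p\le C\sum_{l\ge k-1}\sum_{Q\in\cQ_l}e_Q.
\]
These differences are supported in $Q_0$, so the same bound holds for their $W^{1,p}$-norms.

By \eqref{E:sum}, the sequence $U^m$ converges in $W^{1,p}(\R^n)$. Its limit $U$ depends linearly on $u$ and satisfies $\|U\|_{W^{1,p}(\R^n)}\le C\|u\|_{W^{1,p}(D)}$. A point of $D$ is not in $F$, so it lies outside $Q_0$ or in a smallest cube $Q$. In the first case $U=U^0=u$ there, and in the second $U=W_Q=u$.
\end{proof}

\subsection{Topological spheres}

\begin{proposition}\label{P:sphere}
For the wall pattern, $\Gamma$ is homeomorphic to $\mathbb S^{n-1}$.
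\end{proposition}

\begin{proof}
For this pattern,
\[
P^-=\{x_n<0\}\cup\big(W\times[0,2N)\big),
\]
where $W\subset\R^{n-1}$ is a bounded open set. By \eqref{E:stable} it has a Lipschitz boundary. Thus $\partial W$ is a locally flat, two-sided hypersurface, and by Brown's theorem \cite{BrownM} it has a bicollar $\partial W\times(-1,1)$. We may take the bicollar inside $(-4N,4N)^{n-1}$.

The part of $\partial P^-$ over the bicollar is the product of $\partial W$ with an arc consisting of two horizontal segments and one vertical segment. We map this arc homeomorphically onto $(-1,1)$, by vertical projection near its ends. On the rest of $\partial P^-$ we use vertical projection. This gives a homeomorphism from $\partial P^-$ onto $\{x_n=0\}$ that is the identity outside $(-4N,4N)^n$.

We now construct homeomorphisms $f_k:\partial\Omega_k\to\mathbb S^{n-1}$. Writing $\Delta_Q:=f_k(\partial\Omega_k\cap\overline Q)$ for $Q\in\cQ_k$, we require that
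\begin{enumerate}[(a)]
\item $\diam\Delta_Q\le2^{1-k}$ for $Q\in\cQ_k$;
\item $f_{k+1}=f_k$ outside the cubes of $\cQ_k$, and $f_{k+1}(\partial\Omega_{k+1}\cap\overline Q)=\Delta_Q$ for $Q\in\cQ_k$.
\end{enumerate}
Let $f_0$ be any homeomorphism. Given $f_k$, compose it with copies of the map just described, one in each $Q\in\cQ_k$. The result satisfies (b). For $Q'\in\cQ_{k+1}$, the set $\partial\Omega_{k+1}\cap2Q'$ is a flat $(n-1)$-cube. We precompose with a homeomorphism supported in these flat cubes that contracts each $\partial\Omega_{k+1}\cap\overline{Q'}$ into a small neighbourhood of its center. This preserves (b), and by continuity it achieves (a) for $k+1$.

For fixed $k$ the compact sets $\Delta_Q$, $Q\in\cQ_k$, are disjoint, and $\Delta_Q\subset\Delta_{\hat Q}$ for $k\geq1$. Near a point of $\Gamma\setminus F$, the sets $\partial\Omega_k$ and the maps $f_k$ are eventually independent of $k$; we let $f$ be this eventual map. For $x\in F$, we let $f(x)$ be the single point of $\bigcap_{Q\ni x}\Delta_Q$. Then $f(\Gamma\cap\overline Q)\subset\Delta_Q$ for all $Q$, so $f:\Gamma\to\mathbb S^{n-1}$ is continuous by (a).

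The map $f$ is injective on $\Gamma\setminus F$, because the $f_k$ are injective. If $x\in F$ and $y\in\Gamma\setminus\{x\}$, choose $Q\in\cQ_k$ with $x\in Q$ and $y\notin\overline Q$. Then $f(x)\in\Delta_Q$. On the other hand, either $f(y)$ lies in another set $\Delta_{Q'}$, $Q'\in\cQ_k$, or $f(y)=f_k(y)\notin\Delta_Q$. So $f$ is injective.

Finally, a point of $\mathbb S^{n-1}$ either avoids all sets $\Delta_Q$ of some generation or lies in a nested sequence of them. In the first case it is in $f(\Gamma\setminus F)$, and in the second it is in $f(F)$. Thus $f$ is a continuous bijection between compact spaces, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:examples}]
Take the rod pattern for (i), and the wall pattern for (ii) and (iii). Then apply Lemma~\ref{L:dimension} and Propositions~\ref{P:extension} and \ref{P:sphere}.
\end{proof}

We can now state the classification.

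\begin{corollary}\label{C:class}
Let $n\ge2$. The following are equivalent:
\begin{enumerate}[(i)]
\item whenever the boundary of a two-sided extension domain in $\R^n$ is homeomorphic to $\mathbb S^{n-1}$, its Hausdorff dimension is less than $n$;
\item $n\le3$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n=2$, such a boundary is a quasicircle \cite{GLV,Jones}, and quasicircles have dimension less than two \cite{GV}. The case $n=3$ is Corollary~\ref{C:surface}. For $n\ge4$, statement (i) fails by Theorem~\ref{T:examples}~(ii).
\end{proof}

\begin{remark}
Theorem~\ref{T:examples}~(i) shows that the hypothesis on the Betti numbers in Theorem~\ref{T:three} cannot be omitted. Theorem~\ref{T:examples}~(iii) shows that the extension property is needed on both sides, even for a spherical boundary. By Theorem~\ref{T:NP}, the domains in parts (i) and (ii) of Theorem~\ref{T:examples} satisfy $\kappa(\Omega)\ge1/(2\sqrt n)$.
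\end{remark}

\appendix

\section{Background proof for Section~\ref{S:blowup}}\label{S:app}

\begin{proof}[Proof of Lemma~\ref{L:porous}]
Let $\varepsilon$ and $r_0$ be as in the definition of porosity, and fix an integer $M>2\sqrt n/\varepsilon$. A closed cube of side $\ell\le r_0$ contains a ball of radius $\varepsilon\ell/2$ that does not meet $\Gamma$. Divide the cube into $M^n$ equal closed subcubes. A subcube containing the center of this ball lies in the ball, so it does not meet $\Gamma$. Iterating, the part of $\Gamma$ in the cube is covered by at most $(M^n-1)^k$ cubes of side $\ell M^{-k}$. Since $\Gamma$ is compact, its upper Minkowski dimension is at most $\log(M^n-1)/\log M<n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDP} E.~Acerbi, V.~Chiad\`o Piat, G.~Dal Maso and D.~Percivale, \emph{An extension theorem from connected sets, and homogenization in general periodic domains}, Nonlinear Anal. 18 (1992), 481--496.

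\bibitem{BrownM} M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962), 331--341.

\bibitem{BrownW} W.~F.~Brown, \emph{Solid mixture permittivities}, J. Chem. Phys. 23 (1955), 1514--1517.

\bibitem{CHRT} G.~Claret, M.~Hinz, A.~Rozanova-Pierrat and A.~Teplyaev, \emph{Layer potential operators for transmission problems on extension domains}, arXiv:2403.11601.

\bibitem{Falconer} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{GRT} M.~Garc\'ia-Bravo, T.~Rajala and J.~Takanen, \emph{A necessary condition for Sobolev extension domains in higher dimensions}, Nonlinear Anal. 240 (2024).

\bibitem{GV} F.~W.~Gehring and J.~V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings}, J. London Math. Soc. (2) 6 (1973), 504--512.

\bibitem{GLV} V.~M.~Gol'dshtein, T.~G.~Latfullin and S.~K.~Vodop'yanov, \emph{Criteria for extension of functions of the class $L_2^1$ from unbounded plane domains}, Siberian Math. J. 20 (1979), 298--301.

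\bibitem{HKT} P.~Haj{\l}asz, P.~Koskela and H.~Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Jones} P.~W.~Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981), 71--88.

\bibitem{KPS} D.~Khavinson, M.~Putinar and H.~S.~Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{KR} P.~Koskela and S.~Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997), 593--609.

\bibitem{LRT} D.~Lu\v ci\'c, T.~Rajala and J.~Takanen, \emph{Dimension estimates for the boundary of planar Sobolev extension domains}, Adv. Calc. Var. 16 (2023), 517--528.

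\bibitem{Smirnov} S.~Smirnov, \emph{Dimension of quasicircles}, Acta Math. 205 (2010), 189--197.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tartar} L.~Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 193--230.

\end{thebibliography}

\end{document}
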